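\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Aalg}{\mathcal A}
\newcommand{\Eform}{\mathcal E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}

\title[Noncommutative $L_p$-Poincar\'e inequalities by duality]
{Noncommutative $L_p$-Poincar\'e inequalities\\ by duality and rescaling}
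\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L_p$-Poincar\'e inequalities of Gao, Junge, Xu
and Zhang for quantum Markov semigroups on finite von Neumann algebras. The
coefficient is $O(p)$ under a spectral gap (PI) and $O(\sqrt p)$ under a
modified logarithmic Sobolev inequality (MLSI), and the fixed-point algebra is
arbitrary. The heat flow and the Hilbert bimodule of the original proof are
replaced by Young's inequality and a rescaling. The constants do not increase.
For $p\geq3$, the same argument gives a moment inequality for non-centered
elements with the best possible constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $L_p$-Poincar\'e inequality bounds the $p$-th moment of a centered function
by that of its gradient, and the growth of its coefficient in $p$ governs the
resulting concentration. The model case is the standard Gaussian measure
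$\gamma_n$, for which Pisier \cite{Pisier} proved
\[
 \Big\|f-\int f\dd\gamma_n\Big\|_p\leq C\sqrt p\,\|\nabla f\|_p,
 \qquad p\geq2.
\]

Gao, Junge, Xu and Zhang \cite{GJXZ} recently showed that the same growth
occurs for every trace-symmetric quantum Markov semigroup with a modified
logarithmic Sobolev inequality. Their method also gives linear growth under a
spectral gap. The purpose of this paper is to prove their theorem by a shorter
and more elementary argument.

Let us state the result. Throughout, $\M$ is a von Neumann algebra with a
normal faithful tracial state $\tau$, and $T_t=e^{-tA}$ is a $\tau$-symmetric
quantum Markov semigroup on $\M$ (see Section~\ref{sec:prelim}). We write $\N$
for its fixed-point algebra, $E$ for the trace-preserving conditional
expectation onto $\N$, and $\Eform(x,y)=\langle A^{1/2}x,A^{1/2}y\rangle$ for
the Dirichlet form. The first hypothesis is
\begin{equation}
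 \lambda\|x-E(x)\|_2^2\leq\Eform(x,x),\qquad x\in\dom(A^{1/2}).
 \tag{PI}\label{eq:PI}
\end{equation}
With $\Ent_E(x)=\tau(x\log x)-\tau(E(x)\log E(x))$, the second is
\begin{equation}
 \alpha\Ent_E(x)\leq\Eform(x,\log x),
 \tag{MLSI}\label{eq:MLSI}
\end{equation}
required for positive invertible $x\in\M$ such that
$x,\log x\in\dom(A^{1/2})$. The carr\'e du champ is
\[
 \Gamma(x)=\tfrac12\bigl((Ax)x+xAx-A(x^2)\bigr),\qquad
 x\in\Aalg:=\{x\in\M_{\sa}:x,x^2\in\dom(A)\}.
\]

\begin{theorem}\label{thm:main}
Let $2\leq p<\infty$ and $x\in\Aalg$. If \eqref{eq:PI} holds with $\lambda>0$,
then
\begin{equation}\label{eq:main-PI}
 \|x-E(x)\|_p\leq 2^{1/p}\sqrt{\frac{p(p-1)}{\lambda}}\,\|\Gamma(x)^{1/2}\|_p.
\end{equation}
If \eqref{eq:MLSI} holds with $\alpha>0$, then
\begin{equation}\label{eq:main-MLSI}
 \|x-E(x)\|_p\leq 2^{1+1/p}\sqrt{\frac{p-1}{\alpha}}\,\|\Gamma(x)^{1/2}\|_p.
\end{equation}
\end{theorem}

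The right-hand sides may be infinite. The two coefficients are smaller than
$\sqrt2p/\sqrt\lambda$ and $2\sqrt{2p}/\sqrt\alpha$, so Theorem~\ref{thm:main}
contains \cite[Theorem~1.1]{GJXZ}.

The idea is to estimate all translates of $y=x-E(x)$ by fixed points at once.
They have the same gradient, and we consider
\[
 S=\sup_{n\in\N_{\sa}}\bigl(\|(y+n)_+\|_p^2-\|n_+\|_p^2\bigr).
\]
Put $q=p/(p-1)$. By Young's inequality, $S$ is also the supremum of
\[
 2\tau(fy)-\bigl(\|f\|_q^2-\|E(f)\|_q^2\bigr)
\]
over $f\geq0$, and it is enough to take for $f$ the normalized powers
$(y+n)_+^{p-1}$. On these elements, a Beckner inequality bounds the bracket by a
number $L$ proportional to $\|\Gamma(x)\|_{p/2}$. The first term is homogeneous
of degree one in $f$ and the bracket of degree two. Comparing $f$ with $tf$
therefore gives $S\leq S/t+(t-1)L$ for $t>1$. As $S$ is finite, $S\leq L$.

In the proof of \cite{GJXZ}, the Dirichlet form pairs $y$ with
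$T_t(y_\pm^{p-1})$, and these elements need not commute. This calls for a
Hilbert bimodule, a joint spectral calculus on it and a weighted
Cauchy--Schwarz inequality, followed by differentiation and integration along
the flow \cite[Sections~2.3 and~3]{GJXZ}. Here the Dirichlet form only ever
pairs two functions of one self-adjoint element, so a computation with finite
sums suffices (Lemma~\ref{lem:chain}). None of those tools is needed, and
neither is the Stroock--Varopoulos inequality. We do retain the two short
arguments of \cite{GJXZ} that lead from the hypotheses to Beckner inequalities,
namely operator Jensen for PI and a superposition of entropies for MLSI. Both
are reproved in Section~\ref{sec:PI-MLSI}.

Several other ingredients have precedents. Testing a Beckner inequality on
$y_+^{p-1}$ is the method of Boucheron, Bousquet, Lugosi and Massart
\cite{BBLM}, which Adamczak, Polaczyk and Strzelecki \cite{APS} carried over to
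classical semigroups with an MLSI. They conclude by induction on $p$, using that
$\|E(y_+^{p-1})\|_q$ is a lower moment of $y_+$; this is special to
$\N=\mathbb C\1$. The equality of the two suprema above is an instance of
Toland's duality \cite{Toland}. Fontbona, Gozlan and Jabir \cite{FGJ} replaced
a heat flow by a variational problem in their proof of the Otto--Villani
theorem. Translates by constant matrices appear in Ercan's exponential bounds
for finite Markov chains \cite{Ercan}, which are proved along the heat flow.

For noncommutative $L_p$-Poincar\'e inequalities under a curvature condition we
refer to Junge and Zeng \cite{JZ}. Under PI alone, linear growth is due to Huang
and Tropp \cite{HT} for matrix-valued functions. Junge and Wang \cite{JW}
treated quantum Markov semigroups by means of Markov dilations and amalgamated
free products; their coefficient $p/\sqrt{2\lambda}$ for $p\geq3$ is smaller
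than the one in \eqref{eq:main-PI}. Both \cite{HT} and \cite{JW} use chain rule
inequalities of the kind in Lemma~\ref{lem:chain}.

Section~\ref{sec:prelim} collects the background and the chain rule inequality.
Section~\ref{sec:duality} contains the duality argument, which is the new part
of the proof. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:PI-MLSI}.
Section~\ref{sec:sharp} records a sharp inequality that comes out of the same
argument.

{\bf Notation.} The subscripts in $\M_+$ and $\M_{\sa}$ indicate positive and
self-adjoint elements. For $a=a^*$, we write $a=a_+-a_-$ for the decomposition
into positive and negative parts, and $a_+^r$ means $(a_+)^r$. Unless stated
otherwise, $2<p<\infty$ and $q=p/(p-1)\in(1,2)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncommutative $L_p$ spaces}
Let $\|a\|_r=\tau(|a|^r)^{1/r}$ be the norm of $L_r(\M)$. We use H\"older's
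inequality, the contractivity of $E$ on $L_r(\M)$ for $r\geq1$, and the fact
that $\tau(ab)\geq0$ for $a,b\geq0$; see \cite{PX}. For $a\in\M_{\sa}$, set
\[
 J(a)=\|a_+\|_p^{2-p}\,a_+^{p-1},
\]
with $J(a)=0$ if $a_+=0$. We need Young's inequality in the following form.

\begin{lemma}\label{lem:young}
For $f\in\M_+$ and $a\in\M_{\sa}$,
\[
 2\tau(fa)\leq\|f\|_q^2+\|a_+\|_p^2.
\]
Equality holds if $f=J(a)$, and also if $a=\|f\|_q^{2-q}f^{q-1}$.
\end{lemma}

\begin{proof}
The inequality follows from $\tau(fa)\leq\tau(fa_+)\leq\|f\|_q\|a_+\|_p$. In
both special cases, $\tau(fa)=\|f\|_q^2=\|a_+\|_p^2$.
\end{proof}

\subsection{Quantum Markov semigroups}
Call $P:\M\to\M$ a \emph{Markov map} if it is normal, unital, completely
positive, and satisfies $\tau(aP(b))=\tau(P(a)b)$. A $\tau$-symmetric quantum
Markov semigroup is a pointwise weak$^*$ continuous semigroup $(T_t)_{t\geq0}$
of Markov maps with $T_0=\id$. On $L_2(\M)$ it has the form $e^{-tA}$ with $A$
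positive and self-adjoint. Its fixed points form a von Neumann subalgebra $\N$,
which lies in the multiplicative domain \cite{Choi} of each $T_t$. Thus $T_t$
and $E$ are both $\N$-bimodular Markov maps.

For a Markov map $P$ and $a,b,z\in\M_{\sa}$, define
\[
 \Eform_P(a,b)=\tau\bigl(a(b-P(b))\bigr),\qquad
 \Gamma_P(z)=\tfrac12\bigl(P(z^2)-zP(z)-P(z)z+z^2\bigr).
\]
Note that $2\Gamma_P(z)=[P(z^2)-P(z)^2]+[z-P(z)]^2$. Hence $\Gamma_P(z)\geq0$
by the Kadison--Schwarz inequality. If $P$ is $\N$-bimodular, neither bracket
changes when an element of $\N_{\sa}$ is added to $z$.

Put $\Eform_h=h^{-1}\Eform_{T_h}$ for $h>0$. By the spectral theorem,
$a\in\dom(A^{1/2})$ if and only if $\Eform_h(a,a)$ stays bounded as
$h\downarrow0$, and $\Eform_h(a,b)\to\Eform(a,b)$ for $a,b$ in this domain. For
$z\in\Aalg$, the definition of $A$ gives $h^{-1}\Gamma_{T_h}(z)\to\Gamma(z)$ in
$L_2(\M)$. In particular $\Gamma(z)\geq0$, and
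$\|\Gamma(z)^{1/2}\|_p^2=\|\Gamma(z)\|_{p/2}$. By bimodularity,
\begin{equation}\label{eq:shift}
 z+n\in\Aalg\quad\text{and}\quad\Gamma(z+n)=\Gamma(z),
 \qquad z\in\Aalg,\ n\in\N_{\sa}.
\end{equation}

\subsection{A chain rule inequality}
On functions of a single self-adjoint element, a Markov map behaves like a
classical reversible chain. This is a standard device for noncommutative
Dirichlet forms \cite{AH,DL}.

\begin{lemma}\label{lem:chain}
Let $P$ be a Markov map, $z\in\M_{\sa}$ and $I=[-\|z\|_\infty,\|z\|_\infty]$.
Let $\varphi,\psi:I\to\mathbb R$ be continuous and nondecreasing. Then
$\Eform_P(\varphi(z),\psi(z))\geq0$. If $w:I\to\mathbb R$ is continuous and
\begin{equation}\label{eq:scalar}
 (\varphi(s)-\varphi(t))(\psi(s)-\psi(t))\leq(w(s)+w(t))(s-t)^2,
 \qquad s,t\in I,
\end{equation}
then
\[
 \Eform_P(\varphi(z),\psi(z))\leq2\tau\bigl(w(z)\Gamma_P(z)\bigr).
\]
\end{lemma}

\begin{proof}
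By norm approximation we may assume that $z=\sum_is_ie_i$, with finitely many
$s_i\in I$ and projections $e_i$ summing to $\1$. The numbers
$\mu_{ij}=\tau(e_iP(e_j))$ are nonnegative and symmetric, and
$\sum_j\mu_{ij}=\tau(e_i)$. Expanding and symmetrizing in $i,j$, we get
\begin{align*}
 \Eform_P(\varphi(z),\psi(z))
 &=\frac12\sum_{i,j}\mu_{ij}
   (\varphi(s_i)-\varphi(s_j))(\psi(s_i)-\psi(s_j)),\\
 2\tau\bigl(w(z)\Gamma_P(z)\bigr)
 &=\frac12\sum_{i,j}\mu_{ij}(w(s_i)+w(s_j))(s_i-s_j)^2.
\end{align*}
Both assertions follow term by term.
\end{proof}

Take $z\in\Aalg$, $P=T_h$, $\psi=\varphi$ and $w$ constant. The lemma then shows
that $\varphi(z)\in\dom(A^{1/2})$ whenever $\varphi$ is nondecreasing and
Lipschitz on $I$. Every argument of $\Eform$ in the proof of
Theorem~\ref{thm:main} is of this form.

\begin{corollary}\label{cor:chain}
Let $P$ be a Markov map, $z\in\M_{\sa}$ and $b\in\{z,z_+\}$. Then
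\begin{align}
 \Eform_P(z_+^{p-1},b)&\leq2(p-1)\,\tau\bigl(z_+^{p-2}\Gamma_P(z)\bigr),
 \label{eq:chain1}\\
 \Eform_P(z_+^{p/2},z_+^{p/2})&\leq\frac{p^2}2\,
 \tau\bigl(z_+^{p-2}\Gamma_P(z)\bigr).
 \label{eq:chain2}
\end{align}
If $z\in\Aalg$, the same holds with $\Eform,\Gamma$ in place of
$\Eform_P,\Gamma_P$.
\end{corollary}

\begin{proof}
For $s\geq t$ and $r>1$, we have $s_+-t_+\leq s-t$ and
$s_+^r-t_+^r\leq rs_+^{r-1}(s-t)$. So \eqref{eq:scalar} holds with
$w(s)=(p-1)s_+^{p-2}$ in the first case and $w(s)=(p/2)^2s_+^{p-2}$ in the
second. For the last assertion, take $P=T_h$, divide by $h$ and let
$h\downarrow0$.
\end{proof}

\section{$L_p$-Poincar\'e inequalities from a Beckner-type inequality}
\label{sec:duality}

For $g\in\M_+$, let $D_q(g)=\|g\|_q^q-\|E(g)\|_q^q$. In this section we work
under the assumption that, for some $\kappa>0$,
\begin{equation}\label{eq:B}
 D_q(z_+^{p-1})\leq\kappa\,\tau\bigl(z_+^{p-2}\Gamma(z)\bigr),
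 \qquad z\in\Aalg.
\end{equation}
It will be verified under PI and under MLSI in Section~\ref{sec:PI-MLSI}.

\begin{theorem}\label{thm:duality}
If \eqref{eq:B} holds, then for every $x\in\Aalg$,
\begin{equation}\label{eq:one-sided}
 \|x_+\|_p^2\leq\|E(x)_+\|_p^2+\frac{2\kappa}q\|\Gamma(x)\|_{p/2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:centered}
 \|x-E(x)\|_p\leq2^{1/p}\sqrt{2\kappa/q}\,\|\Gamma(x)^{1/2}\|_p.
\end{equation}
\end{theorem}

\begin{proof}
Let $y=x-E(x)$ and $L=(2\kappa/q)\|\Gamma(x)\|_{p/2}$; we may assume
$L<\infty$. For $n\in\N_{\sa}$ and $f\in\M_+$, put
\[
 F(n)=\|(y+n)_+\|_p^2-\|n_+\|_p^2,\qquad
 V(f)=\|f\|_q^2-\|E(f)\|_q^2\geq0.
\]
We show that $S:=\sup_{n\in\N_{\sa}}F(n)$ is at most $L$.

\medskip
\noindent\emph{\textbf{Step 1}: duality.}
For all such $n$ and $f$,
\[
 2\tau(fy)=2\tau\bigl(f(y+n)\bigr)-2\tau\bigl(E(f)n\bigr).
\]
Apply Lemma~\ref{lem:young} to both terms on the right. Given $n$, the choice
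$f_n=J(y+n)$ gives equality for the first term, and hence
\begin{equation}\label{eq:lower}
 2\tau(f_ny)\geq F(n)+V(f_n),\qquad n\in\N_{\sa}.
\end{equation}
Given $f$, the choice $n=\|E(f)\|_q^{2-q}E(f)^{q-1}\in\N_{\sa}$ gives equality
for the second term. Then $2\tau(fy)\leq F(n)+V(f)$, and hence
\begin{equation}\label{eq:upper}
 2\tau(fy)\leq S+V(f),\qquad f\in\M_+.
\end{equation}

\medskip
\noindent\emph{\textbf{Step 2}: two bounds for $f_n$.}
We claim that, for every $n\in\N_{\sa}$,
\begin{equation}\label{eq:bounds}
 V(f_n)\leq L\qquad\text{and}\qquad\tau(f_ny)\leq2(p-1)\|y\|_p^2.
\end{equation}
Write $z=y+n$, $u=\|z_+\|_p$ and $g=z_+^{p-1}$. If $u=0$ then $f_n=0$, so let
$u>0$. Then $f_n=u^{2-p}g$, $\|f_n\|_q=u$ and $\|g\|_q^q=u^p$. Set
$\theta=\|E(g)\|_q/\|g\|_q\in[0,1]$. By Bernoulli's inequality, \eqref{eq:B}
and H\"older's inequality,
\[
 V(f_n)=u^2(1-\theta^2)\leq\frac2q\,u^2(1-\theta^q)
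 =\frac2q\,u^{2-p}D_q(g)\leq\frac{2\kappa}q\|\Gamma(z)\|_{p/2}.
\]
The last quantity equals $L$ by \eqref{eq:shift}. Next, $y=z-E(z)$ and
$\Gamma_E(z)=\frac12(E(y^2)+y^2)$. So \eqref{eq:chain1} with $P=E$ and
H\"older's inequality give
\[
 \tau(f_ny)=u^{2-p}\Eform_E(g,z)\leq2(p-1)\|\Gamma_E(z)\|_{p/2}
 \leq2(p-1)\|y\|_p^2.
\]

\medskip
\noindent\emph{\textbf{Step 3}: rescaling.}
By \eqref{eq:lower} and the second bound in \eqref{eq:bounds}, $S$ is finite.
Let $t>1$. Applied to $f=tf_n$, inequality \eqref{eq:upper} reads
$2\tau(f_ny)\leq S/t+tV(f_n)$. With \eqref{eq:lower} and the first bound in
\eqref{eq:bounds}, this yields
\[
 F(n)\leq\frac St+(t-1)V(f_n)\leq\frac St+(t-1)L.
\]
Taking the supremum over $n$ and rearranging, we get $S\leq tL$. Letting
$t\downarrow1$ gives $S\leq L$.

Inequality \eqref{eq:one-sided} is the statement $F(E(x))\leq L$. Applied to
$y$ and $-y$, it gives $\|y_\pm\|_p^2\leq L$. Since
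$\|y\|_p^p=\|y_+\|_p^p+\|y_-\|_p^p$, we obtain \eqref{eq:centered}.
\end{proof}

\section{$L_p$-Poincar\'e inequalities from PI and MLSI}\label{sec:PI-MLSI}

It is enough to prove Theorem~\ref{thm:main} for $p>2$. Indeed, $x$ is bounded
and $\Gamma(x)\in L_2(\M)$, so both sides of \eqref{eq:main-PI} and
\eqref{eq:main-MLSI} are continuous as $p\downarrow2$. We therefore only have
to check \eqref{eq:B}. Throughout this section, fix $z\in\Aalg$ and put
$g=z_+^{p-1}$, so that $g^{q/2}=z_+^{p/2}$ and $g^{q-1}=z_+$.

\subsection{The case of PI}
The comparison of $D_q$ with a variance below is taken from
\cite[Proposition~4.2]{GJXZ}.

\begin{proposition}\label{prop:PI}
Under \eqref{eq:PI}, inequality \eqref{eq:B} holds with
$\kappa=p^2/(2\lambda)$.
\end{proposition}

\begin{proof}
Let $b=g^{q/2}$. The function $v\mapsto v^{q/2}$ is operator concave, so
$0\leq E(b)\leq E(g)^{q/2}$ by the operator Jensen inequality \cite{Choi}.
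Hence $\|E(b)\|_2^2\leq\|E(g)\|_q^q$. By \eqref{eq:PI} and \eqref{eq:chain2},
\[
 D_q(g)\leq\|b\|_2^2-\|E(b)\|_2^2=\|b-E(b)\|_2^2
 \leq\frac{\Eform(b,b)}\lambda
 \leq\frac{p^2}{2\lambda}\tau\bigl(z_+^{p-2}\Gamma(z)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:main-PI} in Theorem~\ref{thm:main}]
Apply \eqref{eq:centered} with $2\kappa/q=p(p-1)/\lambda$.
\end{proof}

\subsection{The case of MLSI}
Following \cite[Lemma~4.3 and Theorem~4.4]{GJXZ}, we write $v^q$ as a
superposition of entropy functions. Let $\Psi(v)=(1+v)\log(1+v)-v$ and
$c=\int_0^\infty\log(1+r)r^{-q}\dd r$. Since $1<q<2$, we have $0<c<\infty$.
For $v\geq0$,
\begin{equation}\label{eq:superposition}
 \int_0^\infty\log(1+rv)\frac{\dd r}{r^q}=c\,v^{q-1},\qquad
 \int_0^\infty\Psi(rv)\frac{\dd r}{r^{q+1}}=\frac cq\,v^q.
\end{equation}
The first identity is a change of variables, and the second is its integral in
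$v$. The integrands are nonnegative and increasing in $v$. So the identities
also hold for $v\in\M_+$, with integrals converging absolutely in operator norm.

\begin{proposition}\label{prop:MLSI}
Under \eqref{eq:MLSI}, we have $\alpha D_q(g)\leq q\,\Eform(g,z_+)$, and
\eqref{eq:B} holds with $\kappa=2p/\alpha$.
\end{proposition}

\begin{proof}
For $r>0$, apply \eqref{eq:MLSI} to $\1+rg$. Since $\tau(E(g))=\tau(g)$ and
$A\1=0$, it reads
\[
 \alpha\,\tau\bigl(\Psi(rg)-\Psi(rE(g))\bigr)
 \leq r\,\Eform\bigl(g,\log(\1+rg)\bigr).
\]
Integrate against $r^{-q-1}\dd r$. By Lemma~\ref{lem:chain},
$\Eform_h(g,\log(\1+rg))\geq0$, so Fatou's lemma and \eqref{eq:superposition}
give
\begin{align*}
 \frac{\alpha c}q\,D_q(g)
 &\leq\liminf_{h\downarrow0}\int_0^\infty
   \Eform_h\bigl(g,\log(\1+rg)\bigr)\frac{\dd r}{r^q}\\
 &=c\lim_{h\downarrow0}\Eform_h(g,g^{q-1})=c\,\Eform(g,z_+).
\end{align*}
The second assertion follows from \eqref{eq:chain1} and $q(p-1)=p$.
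\end{proof}

\begin{proof}[Proof of \eqref{eq:main-MLSI} in Theorem~\ref{thm:main}]
Apply \eqref{eq:centered} with $2\kappa/q=4(p-1)/\alpha$.
\end{proof}

\section{A sharp inequality and an example}\label{sec:sharp}

The proof of Theorem~\ref{thm:main} is now complete. For $p\geq3$, a factor $2$
can be saved in \eqref{eq:chain1}, and \eqref{eq:one-sided} then becomes
optimal. The result has the shape of the moment inequality of Aida and Stroock
\cite{AS}, who assumed the logarithmic Sobolev inequality, and of the martingale
convexity inequality of Ricard and Xu \cite{RX}.

\begin{corollary}
Assume \eqref{eq:MLSI}, and let $3\leq p<\infty$ and $x\in\Aalg$. Then
\[
 \|x_+\|_p^2\leq\|E(x)_+\|_p^2+\frac{2(p-1)}\alpha\|\Gamma(x)\|_{p/2}.
\]
For each such $p$, the factor $2(p-1)$ is the smallest one valid for all
semigroups.
\end{corollary}

\begin{proof}
The function $v\mapsto v_+^{p-2}$ is convex, so for $s\geq t$,
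\[
 s_+^{p-1}-t_+^{p-1}=(p-1)\int_t^sv_+^{p-2}\dd v
 \leq\frac{p-1}2\bigl(s_+^{p-2}+t_+^{p-2}\bigr)(s-t).
\]
By Lemma~\ref{lem:chain}, \eqref{eq:chain1} holds with $p-1$ in place of
$2(p-1)$. The first assertion of Proposition~\ref{prop:MLSI} then gives
\eqref{eq:B} with $\kappa=p/\alpha$, and \eqref{eq:one-sided} is the stated
inequality.

For optimality, take the uniform measure on $\{-1,1\}$ and $A=\id-E$, and let
$\omega$ be the coordinate function. For $x=\1+s\omega$ with $|s|<1$,
\[
 \Ent_E(x)=\sum_{k\geq1}\frac{s^{2k}}{2k(2k-1)},\qquad
 \Eform(x,\log x)=\sum_{k\geq1}\frac{s^{2k}}{2k-1}.
\]
By homogeneity, \eqref{eq:MLSI} holds with $\alpha=2$. Moreover $E(x)=\1$,
$\Gamma(x)=s^2\1$ and $\|x\|_p^2=1+(p-1)s^2+O(s^4)$. Letting $s\to0$ shows that
the factor cannot be decreased.
\end{proof}

\end{document}
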